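\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ql}{\operatorname{ql}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\opp}{\operatorname{opp}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
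\newcommand{\clu}[1]{\widetilde{#1}}

\title[Rigid and Schurian modules via duality]{Rigid and Schurian modules
over tame cluster-tilted algebras via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Marsh and Reiten, of the
indecomposable rigid and Schurian modules over a cluster-tilted algebra
$\Lambda$ of tame type. Serre duality reduces the problem to one about module
maps inside a single tube, where it is solved by looking at composition
factors. We also show that the denominator vector of a non-initial cluster
variable is a sum of at most two dimension vectors of indecomposable rigid
$\Lambda$-modules. This improves their bound of three, settles a question
they left open, and is best possible.
\end{abstract}

\maketitle

\section*{Introduction}
A non-initial cluster variable in a cluster algebra of Fomin and
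Zelevinsky~\cite{FZ02} is a Laurent polynomial in the initial variables, and
the exponents in its denominator form its $d$-vector. For an acyclic initial
quiver, these vectors are the dimension vectors of the indecomposable rigid
modules over the path algebra~\cite{CK06}.

Suppose instead that the initial quiver is that of a cluster-tilted algebra
$\Lambda=\End_{\C}(T)^{\opp}$ of tame type. The $d$-vectors were computed in
this case by Buan and Marsh~\cite{BM10}. Marsh and Reiten~\cite{MR16} found
one which is not the dimension vector of an indecomposable $\Lambda$-module.
They classified the indecomposable rigid and Schurian
$\Lambda$-modules~\cite[Thm.~4.10]{MR16}, and deduced that each $d$-vector is
a sum of at most three dimension vectors of indecomposable rigid
modules~\cite[Thm.~7.6]{MR16}. They left open whether two are enough. We
reprove the classification in full, and show that two are enough.

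A morphism in the cluster category $\C$ between regular modules has two
components, a module map and a so-called $F$-map. Most of the work
in~\cite{MR16} goes into deciding which $F$-maps factor through translates of
$T$. This is done for each region of a tube in turn. It requires a study of
the preprojective summands of $T$ and, at one point, tables of
representations of extended Dynkin quivers. Our observation is that none of
this is needed: by a graded form of a duality of Palu~\cite[Lemma~3.3]{Palu08},
the answer for $F$-maps is the annihilator of the answer for module maps. For
instance, a regular module $X$ gives a rigid $\Lambda$-module precisely when

\smallskip
\noindent $(*)$ the space of module maps $X\to\tau X$ is the direct sum of the
subspace of maps factoring through $\add\tau T$ and the subspace of maps
factoring through $\add\tau^2T$.
\smallskip

\noindent Whether such a map factors depends only on the composition factors
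of its image.

We share with~\cite{MR16} the starting point, namely the equivalence
of~\cite{BMR07} combined with the AR-formula, but we assume none of the
results proved there. We know of no other proof of the classification. For
algebras arising from unpunctured surfaces, which include those of type
$\widetilde{A}$, extensions between string modules were described by different
methods by \c{C}anak\c{c}\i\ and Schroll~\cite{CS17}.

In Section~\ref{s:setup} we prove $(*)$ and its analogue for Schurian modules.
Section~\ref{s:tube} sets up coordinates on a tube, and in
Section~\ref{s:factor} we determine which maps in a tube factor through a
cluster-tilting object. The classification is obtained in
Section~\ref{s:rigid}, and Section~\ref{s:two} deals with $d$-vectors.
Standard facts on tame hereditary algebras, derived categories and cluster
categories can be found in~\cite{SS07}, \cite{Happel88} and~\cite{BMRRT06},
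respectively.

\section{Setup and duality} \label{s:setup}
In this section we fix notation and express the properties we are interested
in by means of module maps alone.

Let $K$ be an algebraically closed field, $D=\Hom_K(-,K)$, and let $Q$ be a
quiver of tame representation type, that is, an acyclic extended Dynkin
quiver. Let $\DD=D^b(KQ)$, with AR-translate $\tau$, and put
$F=\tau^{-1}[1]$. An unadorned $\Hom$ or $\End$ is taken in $\DD$. Serre
duality provides, for each object $N$ of $\DD$, a linear form $t_N$ on
$\Hom(N,\tau N[1])$ such that
\begin{equation} \label{e:serre}
\Hom(N,N')\times\Hom(N',\tau N[1])\to K,\qquad (f,h)\mapsto t_N(hf),
\end{equation}
is a perfect pairing for every $N'$.

The cluster category $\C=\DD/F$ has the objects of $\DD$, and
$$\Hom_{\C}(X,Y)=\bigoplus_{n\in\Z}\Hom(X,F^nY).$$
For regular modules $X,Y$ the $n$th term is $\Ext^n(X,\tau^{-n}Y)$, so only
$n=0,1$ contribute. We fix a basic cluster-tilting object $T$ of $\C$, and set
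$\Lambda=\End_{\C}(T)^{\opp}$ and $\clu{X}=\Hom_{\C}(T,X)$. We have
$\Hom_{\C}(T,\tau T)=0$, and each $\tau^mT$ is again cluster-tilting. A
$\Lambda$-module $N$ is \emph{rigid} if $\Ext^1_\Lambda(N,N)=0$, is
\emph{$\tau$-rigid} if $\Hom_\Lambda(N,\tau N)=0$, and is \emph{Schurian} if
$\End_\Lambda(N)\cong K$. The AR-formula identifies $D\Ext^1_\Lambda(N,N)$
with $\Hom_\Lambda(N,\tau N)$ modulo the maps factoring through an injective
module. In particular, $\tau$-rigid modules are rigid.

\begin{theorem}[{\cite[Thm.~A, Prop.~3.2]{BMR07}, \cite[\S2]{KR07}}]
\label{t:equivalence}
The functor $X\mapsto\clu{X}$ induces an equivalence from $\C/\add\tau T$ to
$\Lambda$-mod. The injective $\Lambda$-modules are the images of the objects
of $\add\tau^2T$, and $\tau\clu{X}\cong\clu{\tau X}$ for every indecomposable
$X\notin\add\tau T$.
\end{theorem}

For an object $S$, let $[S](X,Y)\subseteq\Hom(X,Y)$ be the subspace spanned by
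all compositions $X\to F^mS\to Y$ in $\DD$, with $m\in\Z$. Splitting morphisms
into their homogeneous components, we see that the morphisms from $X$ to $Y$
in $\C$ which factor through $\add S$ form the subspace
\begin{equation} \label{e:graded}
\bigoplus_{n\in\Z}\,[S](X,F^nY).
\end{equation}
If $S$ is cluster-tilting, Theorem~\ref{t:equivalence} applies with $S$ in
place of $T$. So, for a map $h:X\to Y$ in $\DD$, we have
\begin{equation} \label{e:ghost}
h\in[\tau S](X,Y)\iff
h\beta=0\text{ for all $m\in\Z$ and all }\beta:F^mS\to X.
\end{equation}

The next lemma is a version in $\DD$ of~\cite[Lemma~3.3]{Palu08}. It is
important for us that the pairing does not depend on $S$.

\begin{lemma} \label{l:dual}
For objects $X,Y$ of $\DD$, there is a perfect pairing between
$\Hom(\tau^{-1}Y,\tau X)$ and $\Hom(X,FY)$ such that, for every
cluster-tilting object $S$,
$$[S](X,FY)=[S](\tau^{-1}Y,\tau X)^{\perp}.$$
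\end{lemma}
\begin{proof}
Put $t=t_{\tau^{-1}Y}$. The pairing $(f,g)\mapsto t(\tau g\circ f)$ is perfect
by~\eqref{e:serre}. A map $g:X\to FY$ annihilates $[S](\tau^{-1}Y,\tau X)$ if
and only if $t(\tau g\circ\beta\alpha)=0$ for all $\alpha:\tau^{-1}Y\to F^mS$
and $\beta:F^mS\to\tau X$. By~\eqref{e:serre} again, this says that
$\tau g\circ\beta=0$ for all such $\beta$. By~\eqref{e:ghost}, this is
equivalent to $\tau g\in[\tau S](\tau X,\tau FY)$, and hence to
$g\in[S](X,FY)$.
\end{proof}

\begin{proposition} \label{p:criteria}
Let $X\notin\add\tau T$ be an indecomposable regular module, and put
$$E=\Hom(X,\tau X),\qquad A=[\tau T](X,\tau X),\qquad
B=[\tau^2T](X,\tau X).$$
\begin{enumerate}[(a)]
\item $\clu{X}$ is $\tau$-rigid if and only if $E=0$.
\item $\clu{X}$ is rigid if and only if $E=A\oplus B$.
\item $\clu{X}$ is Schurian if and only if $[\tau T](X,X)=\rad\End(X)$ and
$[\tau T](\tau^{-1}X,\tau X)=0$.
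\end{enumerate}
\end{proposition}
\begin{proof}
Lemma~\ref{l:dual}, with $Y=\tau X$, identifies $\Hom_{\C}(X,\tau X)$ with
$E\oplus DE$. By~\eqref{e:graded}, the morphisms factoring through
$\add\tau T$ and through $\add\tau^2T$ then form the subspaces
$A\oplus A^\perp$ and $B\oplus B^\perp$. Since
$A^\perp+B^\perp=(A\cap B)^\perp$, Theorem~\ref{t:equivalence} and the
AR-formula give
\begin{align*}
\Hom_\Lambda(\clu{X},\tau\clu{X})&\cong E/A\ \oplus\ DA,\\
D\Ext^1_\Lambda(\clu{X},\clu{X})&\cong E/(A+B)\ \oplus\ D(A\cap B).
\end{align*}
This proves (a) and (b). Taking $Y=X$ instead, we get
$$\End_\Lambda(\clu{X})\cong\End(X)/[\tau T](X,X)\ \oplus\
D\bigl([\tau T](\tau^{-1}X,\tau X)\bigr).$$
As $X\notin\add\tau T$, the ideal $[\tau T](X,X)$ of the local algebra
$\End(X)$ is proper, and (c) follows.
\end{proof}

\section{Tubes} \label{s:tube}
Here we collect the elementary facts about tubes that we need. Let $\T$ be a
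tube of rank $r\geq1$ in $KQ$-mod, closed under finite direct sums. It is an
exact abelian subcategory, equivalent to the category of finite dimensional
nilpotent representations of an oriented $r$-cycle. Subobjects, socles, tops
and composition factors will always be taken in $\T$, and length in $\T$ is
the quasilength $\ql$. We index the quasisimple modules $Q_j$ by $j\in\Z$, so
that $Q_{j+r}=Q_j$ and $\tau Q_j=Q_{j-1}$.

All intervals will be intervals of integers; thus $(a,b)=\{a+1,\ldots,b-1\}$.
As in the arc model of~\cite{BaM12}, let $M(a,b)$ be the uniserial object with
composition factors $Q_{a+1},\ldots,Q_{b-1}$, read from socle to top. It is
zero if $(a,b)$ is empty, and otherwise has quasilength $b-a-1$. Every
indecomposable object of $\T$ has this form, and
$$M(a+r,b+r)=M(a,b),\qquad \tau M(a,b)=M(a-1,b-1).$$
The subobjects of $M(a,b)$ are the $M(a,q)$ with $q\leq b$, and its quotients
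are the $M(p,b)$ with $p\geq a$.

\begin{lemma} \label{l:tube}
\begin{enumerate}[(a)]
\item If $f,g:X\to Y$ are maps between indecomposable objects of $\T$ with the
same image, then $f=gh$ for some $h\in\End(X)$.
\item For nonempty intervals $(a,b)$ and $(p,q)$, we have
$$\dim\Hom(M(a,b),\tau M(p,q))=\#\{n\in\Z\,:\,a<p+nr<b<q+nr\}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
An indecomposable object $X$ of quasilength $l$ is projective over the path
algebra of the $r$-cycle modulo the paths of length $l$. In (a), $\im g$ is a
module over the same algebra, so $f$ lifts along $g:X\to\im g$. Projectivity
also shows that, for $Y$ indecomposable, $\dim\Hom(X,Y)$ is the number of
times the top of $X$ occurs among the lowest $l$ composition factors of $Y$.
In (b), this is the number of $n$ with $p\leq b-1-nr\leq q-2$ and
$b-1-nr<p+(b-a-1)$, which is the stated count.
\end{proof}

In particular, for $X$ indecomposable of quasilength $l$, we have
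\begin{gather}
\dim\Hom(X,\tau X)=\lfloor l/r\rfloor, \label{e:dimE}\\
\End(X)=K\text{ and }\Hom(\tau^{-1}X,\tau X)=0\quad\text{if }l\leq r-2.
\label{e:short}
\end{gather}

\section{Maps in a tube factoring through a cluster-tilting object}
\label{s:factor}
In this section $S$ is any cluster-tilting object; later it will be $\tau T$
or $\tau^2T$. We call a nonempty interval $(p,q)$ an \emph{$S$-interval} if
$M(p,q)$ is a direct summand of $S$ in $\C$, and we write $J_S\subseteq\Z$ for
the union of the $S$-intervals. Thus $J_S+r=J_S$, and $j\in J_S$ if and only
if $Q_j$ is a composition factor of a summand of $S$ in $\T$.

\begin{lemma} \label{l:nested}
Two $S$-intervals whose union is an interval are nested, and every
$S$-interval has at most $r-1$ elements. Every nonempty interval contained in
$J_S$ is contained in an $S$-interval.
\end{lemma}
\begin{proof}
Since $\Hom_{\C}(S,\tau S)=0$, Lemma~\ref{l:tube}(b) rules out $S$-intervals
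$(a,b)$ and $(p,q)$ with $a<p<b<q$. This is the first claim, and the case
$(p,q)=(a+r,b+r)$ gives the second. Hence $J_S$ is the union of the maximal
$S$-intervals, any two of which are separated by a gap. The last claim follows.
\end{proof}

The following lemma plays the role of~\cite[Prop.~3.7]{MR16}.

\begin{lemma} \label{l:factor}
Let $f:X\to Y$ be a module map between indecomposable objects of $\T$ of
quasilength at least $r-1$, with image $M(p,q)$. Then $f\in[S](X,Y)$ if and
only if $(p,q)\subseteq J_S$.
\end{lemma}
\begin{proof}
We may assume that $f\neq0$. If $f\in[S](X,Y)$, then $f$ is a sum of nonzero
compositions $X\to Z_i\to Y$ in $\DD$, where each $Z_i$ is an indecomposable
summand of some $F^mS$. As modules have no negative extensions, $Z_i$ is a
module. It is not preprojective since $\Hom(X,Z_i)\neq0$, and not preinjective
since $\Hom(Z_i,Y)\neq0$. Distinct tubes are orthogonal, so $Z_i\in\T$. Thus
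$\im f$ is a subquotient of $\bigoplus_iZ_i$ in $\T$, and $(p,q)\subseteq J_S$.

Conversely, suppose that $(p,q)\subseteq J_S$. By Lemma~\ref{l:nested}, there
is an $S$-interval $(x,y)$ with $x\leq p$, $q\leq y$ and $y-x\leq r$. We can
write $X=M(a,q)$ and $Y=M(p,b)$. The assumption on quasilengths gives
$a\leq q-r\leq x$ and $b\geq p+r\geq y$. So there is a composition
$$g:\ M(a,q)\twoheadrightarrow M(x,q)\hookrightarrow M(x,y)
\twoheadrightarrow M(p,y)\hookrightarrow M(p,b).$$
It lies in $[S](X,Y)$ and has image $M(p,q)$. By Lemma~\ref{l:tube}(a), $f$
lies in $[S](X,Y)$ as well.
\end{proof}

\section{Rigid and Schurian modules} \label{s:rigid}
We now combine Proposition~\ref{p:criteria} with Lemma~\ref{l:factor}. Put
$J=J_{\tau T}$, so that $J_{\tau^2T}=J-1$. We write an indecomposable object
of $\T$ in the form
$$X=M(a,c+r),\qquad\text{so that}\quad\ql(X)=r-1+(c-a).$$

\begin{lemma} \label{l:rigid}
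Suppose that $\ql(X)\geq r$, that is, $a<c$. Then $\clu{X}$ is rigid if and
only if exactly one of $[a,c)$ and $(a,c]$ is contained in $J$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:nested}, $X\notin\add\tau T$. Let $E,A,B$ be as in
Proposition~\ref{p:criteria}. The quotient $M(a-1+r,c+r)$ of $X$ is isomorphic
to the subobject $M(a-1,c)$ of $\tau X$, so it is the image of a nonzero map
$v\in E$. By Lemma~\ref{l:factor},
$$v\in A\iff[a,c)\subseteq J,\qquad\quad v\in B\iff(a,c]\subseteq J.$$
If $\ql(X)<2r$, then $E=Kv$ by~\eqref{e:dimE}. So $E=A\oplus B$ if and only if
$v$ lies in exactly one of $A$ and $B$, as required.

If $\ql(X)\geq2r$, then $c-a>r$, so neither interval lies in $J$ by
Lemma~\ref{l:nested}. By Lemmas~\ref{l:nested} and~\ref{l:factor}, all maps in
$A$ and in $B$ land in the subobject of $\tau X$ of quasilength $r-1$. Hence
$v\notin A+B$, and $\clu{X}$ is not rigid.
\end{proof}

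\begin{lemma} \label{l:schurian}
Suppose that $X\notin\add\tau T$ and $\ql(X)\geq r-1$, that is, $a\leq c$.
Then $\clu{X}$ is Schurian if and only if $(a,c)\subseteq J$ and
$[a,c]\not\subseteq J$.
\end{lemma}
\begin{proof}
The largest image of a non-invertible endomorphism of $X$ is $M(a,c)$. So, by
Lemma~\ref{l:factor}, we have $[\tau T](X,X)=\rad\End(X)$ if and only if
$(a,c)\subseteq J$. Assume that this holds. By
Proposition~\ref{p:criteria}(c), it remains to show that
$[\tau T](\tau^{-1}X,\tau X)\neq0$ if and only if $a,c\in J$.

The image of a nonzero map
$$\tau^{-1}X=M(a+1,c+r+1)\longrightarrow M(a-1,c+r-1)=\tau X$$
has socle $Q_a$ and top $Q_c$. So if such a map lies in
$[\tau T](\tau^{-1}X,\tau X)$, then $a,c\in J$ by Lemma~\ref{l:factor}.
Conversely, let $a,c\in J$. Then $J$ is nonempty, so $r\geq2$. Hence
$M(a-1+r,c+1+r)=M(a-1,c+1)$ is both a quotient of $\tau^{-1}X$ and a subobject
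of $\tau X$. Since $[a,c]\subseteq J$, the resulting nonzero map lies in
$[\tau T](\tau^{-1}X,\tau X)$ by Lemma~\ref{l:factor}.
\end{proof}

It remains to translate these two lemmas into the language of~\cite{MR16}. Let
$(x_k,y_k)$, for $0\leq k<s$, represent the maximal $\tau T$-intervals up to
translation by multiples of $r$; we allow $s=0$. Thus the $M(x_k,y_k)$ are
the indecomposable summands of $\tau T$ in $\T$ which do not lie in the wing
of another such summand. By Lemma~\ref{l:nested}, the translates of the
$(x_k,y_k)$ are exactly the maximal intervals in $J$. Put
$\Top_k=M(x_k,y_k+r)$ and
\begin{align*}
\HH_k&=\{M(a,c+r)\,:\,x_k\leq a<c\leq y_k,\text{ with }a=x_k\text{ or }c=y_k\},\\
\SSS_k&=\{M(a,c+r)\,:\,x_k<a\leq c<y_k\}.
\end{align*}
These agree with the definitions in~\cite[\S3]{MR16}, under the dictionary
$M_{i,l}=M(i-1,i+l)$, $x_k=i_k-1$, $y_k=i_k+l_k$.

\begin{theorem}[{Marsh--Reiten~\cite[Thm.~4.10]{MR16}}] \label{t:classification}
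Let $T$ be any cluster-tilting object in the cluster category $\C$ of a tame
quiver, and let $X\notin\add\tau T$ be an indecomposable object of $\C$. If
$X$ is transjective, then $\clu{X}$ is $\tau$-rigid, rigid and Schurian. If
$X$ lies in a tube $\T$ of rank $r$, then:
\begin{enumerate}[(a)]
\item $\clu{X}$ is $\tau$-rigid if and only if $\ql(X)\leq r-1$.
\item $\clu{X}$ is rigid if and only if $\ql(X)\leq r-1$ or
$X\in\bigcup_k(\HH_k\setminus\{\Top_k\})$.
\item $\clu{X}$ is Schurian if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $\ql(X)\leq r-2$;
\item $\ql(X)\in\{r-1,r\}$ and $X\notin\bigcup_k\SSS_k$;
\item $\ql(X)\geq r+1$ and $X\in\bigcup_k\HH_k$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
A transjective object $X$ is isomorphic in $\C$ to $\tau^mP$, for some
$m\in\Z$ and some indecomposable projective $KQ$-module $P$. Hence
$\End_{\C}(X)\cong\End_{\C}(P)=K$ and
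$\Hom_{\C}(X,\tau X)\cong\Hom_{\C}(P,\tau P)=0$, and the claim follows from
Theorem~\ref{t:equivalence}.

Now let $X=M(a,c+r)$. Part (a) follows from Proposition~\ref{p:criteria}(a)
and~\eqref{e:dimE}, and it gives (b) when $\ql(X)\leq r-1$. When
$\ql(X)\geq r$, the condition in Lemma~\ref{l:rigid} says that, up to
translation, $x_k<a<c=y_k$ or $x_k=a<c<y_k$ for some $k$. This means that
$X\in\HH_k\setminus\{\Top_k\}$, proving (b).

If $\ql(X)\leq r-2$, then $\clu{X}$ is Schurian by
Proposition~\ref{p:criteria}(c) and~\eqref{e:short}. Otherwise we use
Lemma~\ref{l:schurian}. If $\ql(X)\in\{r-1,r\}$, then $(a,c)$ is empty, and
$[a,c]\subseteq J$ if and only if $X$ lies in some $\SSS_k$. If
$\ql(X)\geq r+1$, then $(a,c)$ is nonempty. It lies in $J$ if and only if, up
to translation, $x_k\leq a<c\leq y_k$ for some $k$, and in that case
$[a,c]\not\subseteq J$ if and only if $a=x_k$ or $c=y_k$. This proves (c).
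\end{proof}

The condition in Lemma~\ref{l:rigid} implies the one in
Lemma~\ref{l:schurian}, so we also recover the tame case
of~\cite[Cor.~4.11]{MR16}.

\begin{corollary}
An indecomposable rigid $\Lambda$-module is $\tau$-rigid or Schurian.
\end{corollary}

\section{Two dimension vectors} \label{s:two}
We turn to the cluster algebra $\A(Q_\Lambda)$ defined by the quiver
$Q_\Lambda$ of $\Lambda$. Vectors are indexed by the indecomposable summands
$V$ of $T$, and $e_V$ denotes a standard basis vector. The $V$-entry of the
dimension vector $\dimv\clu{X}$ is $\dim\Hom_{\C}(V,X)$. The non-initial
cluster variables $x_X$ are indexed by the indecomposable rigid objects
$X\notin\add\tau T$ of $\C$. As in~\cite{MR16}, the link with $d$-vectors is
the following formula.

\begin{theorem}[{\cite[Thm.~A]{BM10}}] \label{t:BM}
Suppose that $X$ lies in a tube of rank $r\geq2$ which contains an
indecomposable summand $T_0$ of $T$ of quasilength $r-1$, and that $X$ is not
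a subquotient of $\tau T_0$ in this tube. Then the $d$-vector of $x_X$ is
$\dimv\clu{X}-e_{T_0}$. In all other cases it is $\dimv\clu{X}$.
\end{theorem}

Assume, then, that $\T$ contains such a summand $T_0$, and choose the
numbering so that $\tau T_0=M(0,r)$. By Lemma~\ref{l:nested},
$J=\Z\setminus r\Z$. So for each indecomposable summand $V$ of $T$ in $\T$ we
can write $\tau V=M(p_V,q_V)$ with $0\leq p_V<q_V\leq r$. Define
$$\chi_j=\sum_{V\in\T,\ p_V<j<q_V}e_V\quad(0\leq j<r),\qquad\quad
u=\sum_{V\notin\T}\dim\Hom_{\C}(V,Q_0)\,e_V.$$
Note that $\chi_0=0$.

\begin{lemma} \label{l:dimv}
\begin{enumerate}[(a)]
\item If $X=M(a-r,b)$, with $0\leq a<r$ and $0<b<r$, then
$\dimv\clu{X}=u+\chi_a+\chi_b$.
\item If $0<a<r$, then $\chi_a-e_{T_0}=\dimv\clu{Z}$ for $Z=M(0,a)$ or for
$Z=M(a,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be an indecomposable summand of $T$. If $V$ lies in another tube, then
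$\Hom_{\C}(V,-)$ vanishes on $\T$. If $V\cong\tau^mP$ with $P$ projective,
then $\Hom_{\C}(V,-)\cong\Hom(P,\tau^{-m}-)$ on $\T$. In both cases the functor
is exact on $\T$. It kills $\tau T_0$, and hence $Q_1,\ldots,Q_{r-1}$. As
$Q_0$ occurs once in $X$, and not at all in $M(0,a)$ or $M(a,r)$, the
$V$-entries are as claimed when $V\notin\T$.

Let $V\in\T$. For $N\in\T$, Lemma~\ref{l:dual} gives
$$\dim\Hom_{\C}(V,N)=\dim\Hom(\tau V,\tau N)+\dim\Hom(N,\tau^2V).$$
Say that $(p,q)$ and $(x,y)$ \emph{cross} if $p<x<q<y$ or $x<p<y<q$. By
Lemma~\ref{l:tube}(b), the $V$-entry of $\dimv\clu{M(x,y)}$ is the number of
translates $(p_V+nr,q_V+nr)$ which cross $(x,y)$.

Only the translates with $n=0$ and $n=-1$ can cross $(a-r,b)$. The first does
so if and only if $p_V<b<q_V$, and the second if and only if $p_V<a<q_V$. This
proves (a).

In the same way, $\dimv\clu{M(0,a)}$ is the sum of the $e_V$ with
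$0<p_V<a<q_V$, and $\dimv\clu{M(a,r)}$ is the sum of the $e_V$ with
$p_V<a<q_V<r$. The intervals $(p_V,q_V)\neq(0,r)$ containing $a$ form a chain,
by Lemma~\ref{l:nested}. Looking at the largest, if there is one, we see that
they all have $p_V>0$ or they all have $q_V<r$. So one of these two sums is
$\chi_a-e_{T_0}$, proving (b).
\end{proof}

\begin{theorem} \label{t:two}
Let $\Lambda$ be a cluster-tilted algebra arising from a quiver of tame
representation type. Then the $d$-vector of each non-initial cluster variable
of $\A(Q_\Lambda)$ is a sum of at most two dimension vectors of indecomposable
rigid $\Lambda$-modules.
\end{theorem}
\begin{proof}
Let the variable be $x_X$. The module $\clu{X}$ is indecomposable and
$\tau$-rigid by Theorem~\ref{t:equivalence}, so we need only consider the
first case of Theorem~\ref{t:BM}. There, $X$ has $Q_0$ as a composition
factor, and $\ql(X)\leq r-1$ by~\eqref{e:dimE}. Hence $X=M(a-r,b)$ with
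$0<b\leq a<r$. Put $Y=M(-r,b)$, and let $Z$ be as in Lemma~\ref{l:dimv}(b). By
Lemma~\ref{l:dimv}, the $d$-vector of $x_X$ is
$$(u+\chi_b)+(\chi_a-e_{T_0})=\dimv\clu{Y}+\dimv\clu{Z}.$$
We have $\ql(Y)\geq r$, $(-r,b-r]\subseteq J$ and $-r\notin J$. So $\clu{Y}$
is indecomposable, and it is rigid by Lemma~\ref{l:rigid}. Since
$\ql(Z)\leq r-2$, the module $\clu{Z}$ is either zero or indecomposable and
rigid, by Theorem~\ref{t:classification}.
\end{proof}

The module $\clu{Y}$ is one of the three used in~\cite[\S7]{MR16}, and
$\clu{Z}$ replaces the other two. The counter-example
of~\cite[Example~6.1]{MR16} shows that the bound cannot be lowered further. We
recall it in our notation.

\begin{example}
Let $Q$ have arrows $1\to2\to3\to4$ and $1\to4$, and let $P_i$ and $S_i$ be
the indecomposable projective and simple $KQ$-modules. Mutating $KQ$ at $2$
and then at $3$ gives $T=P_1\oplus T_2\oplus T_3\oplus P_4$, where
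$T_i=P_1/P_i$. The only arrow of $Q_\Lambda$ incident with the vertex $2$ is
$2\to3$. The tube of rank $3$ has quasisimple modules $Q_0=T_2$, $Q_1=S_3$ and
$Q_2=S_2$, and we have $\tau T_3=M(0,3)$ and $\tau T_2=M(1,3)$. Thus
$u=(1,0,0,1)$ and $\chi_2=(0,1,1,0)$, and the $d$-vector attached to $M(-1,2)$
is
$$(1,2,1,1)=(1,1,1,1)+(0,1,0,0).$$
In a representation of $Q_\Lambda$ with dimension vector $(1,2,1,1)$, the map
along $2\to3$ has a nonzero kernel, which splits off. So two summands are
needed.
\end{example}

\end{document}
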